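# A positive approximation of the radiation transport equation with optimal accuracy uniformly in the mean free path

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a linear finite element method for the discrete ordinate transport equation that satisfies the maximum principle without any angle condition on the mesh. It converges uniformly with respect to the scaled mean free path $\varepsilon\in(0,1]$ on Lipschitz polyhedra, with discontinuous cross sections and anisotropic inflow data. In particular, it recovers the exact boundary condition of the diffusion limit. On convex polyhedra with regular data, the $L^2$-error is $O(h^{1/2})$ uniformly in $\varepsilon$, boundary layers included, and no piecewise polynomial approximation on quasi-uniform meshes has a better uniform rate. The main results are Theorems 4.1, 4.2 and 5.1, and Proposition 5.6.

## 1. Introduction

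In optically thick scattering media, the angular flux is close to the solution of a diffusion equation, except in boundary layers a few mean free paths wide. A discretization should remain nonnegative, and it should remain accurate whether or not the mesh resolves these layers.

The diffusion limit of upwind discontinuous Galerkin methods was studied by Larsen and Morel [17], Adams [1], and Guermond and Kanschat [10]. These methods are not positive, and for anisotropic inflow data their limiting boundary value only approximates the true one. Sheng and Hauck [19] proved error estimates uniform in $\varepsilon$ for isotropic data. For anisotropic data they obtained a reduced uniform rate in slab geometry by means of an auxiliary problem. Hauck, Sheng and Xing [15], working with spherical harmonics, describe the numerical recovery of the correct limiting boundary condition as open.

Other uniform results concern the angular discretization [7], exponentially fitted schemes in slabs [16], and the hyperbolic heat equation on general meshes [3]. For fitted schemes on Cartesian grids, uniform convergence is observed numerically in [14]. Positivity can also be enforced by nonlinear limiting [12].

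The starting point of this paper is the linear positive scheme of Guermond, Popov and Ragusa [11]. They prove a maximum principle, and they identify the limit $\varepsilon\to0$ on a fixed mesh by a formal expansion. The second result requires the stiffness matrix to have negative off-diagonal entries (an acute angle condition), yields the approximate boundary value of [1, 10], and comes with no error estimate.

We modify their method so as to remove the angle condition, obtain the exact boundary value, and control the error for all pairs $(\varepsilon,h)$. To our knowledge, no uniform convergence theorem covering anisotropic boundary layers was available on unstructured multidimensional meshes, even without positivity.

The method has two ingredients. First, the artificial viscosity is a multiple of the residual of the diffusion equation. This is related to the weights of [8, 11] and to the added diffusion terms of [2]. Second, the same matrix is inverted for two boundary data: the given one, and its half-space limit in the sense of Chandrasekhar [4]. The first solution is retained within distance $\varepsilon^2/h$ of the boundary, and the second elsewhere.

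The analysis is by duality. Test functions built from a diffusion solution and its gradient were used for the continuous problem by Guo and Wu [13]. Ouyang and Wu [18] treat the continuous diffusion limit in polygons.

Section 2 fixes the setting and §3 constructs the viscosity. The method, its positivity and its uniform convergence are the subject of §4. The optimal rate is proved in §5, and §6 lists what is left open.

## 2. Preliminaries

### 2.1. The model problem

Let $D\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz polyhedron with closed faces $F$ and outer normal $n$. Set $D_t:=\{x\in D:\operatorname{dist}(x,\partial D)<t\}$. We fix weights $\mu_k>0$ and ordinates $\Omega_k\in\mathbb R^d$, $0<|\Omega_k|\le1$, $1\le k\le L$, such that
$$\sum_k\mu_k=1,\qquad\sum_k\mu_k\Omega_k=0,\qquad\sum_k\mu_k\Omega_k\otimes\Omega_k=\tfrac13\mathbb I .$$
For $v=(v_k)$ we write $\bar v:=\sum_k\mu_kv_k$ and $v^\perp:=v-\bar v$. Scalar functions are identified with isotropic fields. Let $b^\pm:=\max(\pm\Omega\cdot n,0)$ and $\Gamma_\pm:=\{b^\pm>0\}$. For $\varepsilon\in(0,1]$, the problem is
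$$T\psi:=\Omega\cdot\nabla\psi+\varepsilon^{-1}\sigma\psi^\perp+\varepsilon\sigma_a\psi=\varepsilon q\ \text{ in }D,\qquad\psi=\alpha\ \text{ on }\Gamma_- .\tag{2.1}$$
All the components of $\alpha$ are taken to be defined on the whole of $\partial D$. We assume throughout:

**(H)** $\sigma,\sigma_a\in L^\infty(D)$, $\sigma\ge\sigma_0>0$, $\sigma_a\ge0$, $q\in L^2(D)^L$, and $\alpha$ is bounded. There is a set $\Sigma\subset\partial D$, containing the boundaries of the faces and made of finitely many points ($d=2$) or segments ($d=3$), such that $\alpha$ is continuous on $\partial D\setminus\Sigma$ and $\sigma$ is Lipschitz near each point of $\partial D\setminus\Sigma$.

Piecewise constant cross sections on a polyhedral partition are thus allowed. Source iteration is a strict contraction in $L^2$ weighted by the total cross section. Hence (2.1) has a unique solution, which has $L^2$-traces on $\Gamma_\pm$ and satisfies the maximum principle.

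We denote by $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$ the $\mu$-weighted $L^2$-products on $D$ and $\partial D$, with norms $\|\cdot\|$ and $\|\cdot\|_\partial$. The $H^m$-norm is $\|\cdot\|_m$. We set $|v|_\pm^2:=\langle b^\pm v,v\rangle$ and $|v|_\Gamma^2:=|v|_+^2+|v|_-^2$. Constants hidden in $\lesssim$ and $O(\cdot)$ never depend on $\varepsilon$ or $h$. Define
$$B(u,v):=-(u,\Omega\cdot\nabla v)+\langle b^+u,v\rangle+\varepsilon^{-1}(\sigma u^\perp,v^\perp)+\varepsilon(\sigma_au,v)=(Tu,v)+\langle b^-u,v\rangle .$$
Then
$$B(v,v)=\tfrac12|v|_\Gamma^2+\varepsilon^{-1}(\sigma v^\perp,v^\perp)+\varepsilon(\sigma_av,v).$$
Every face is transverse to some ordinate, and every ordinate is transverse to some face. The trace inequality $\|v\|_\partial^2\lesssim\|v\|\,\|v\|_1$ and Friedrichs' inequality therefore give
$$\|v\|_\partial^2\lesssim|v|_\Gamma^2+\|v^\perp\|\,\|v^\perp\|_1,\qquad\|v\|_1\lesssim\|\nabla v\|+|v|_\Gamma.\tag{2.2}$$
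Finally, set $a(u,v):=((3\sigma)^{-1}\nabla u,\nabla v)$ and $A:=-\nabla\cdot((3\sigma)^{-1}\nabla)+\sigma_a$.

### 2.2. The half-space problem

The following lemma is classical [4, 7]. We prove it because our quadrature need not be symmetric with respect to the faces.

**Lemma 2.1 (Milne problem).** *Let $F$ be a face and $\nu_k:=-\Omega_k\cdot n_F$. There is a convex combination $M_Fg=\sum_{\nu_k>0}m_kg_k$ with the following property. For each $g\in\mathbb R^L$ there is a function $U(t)=U^F(t)g$, linear in $g$, such that*
$$\nu U'+U^\perp=0\ \ (t>0),\qquad U_k(0)=g_k-M_Fg\ \ (\nu_k>0),\qquad|U|+(1+t)|U'|\lesssim e^{-ct}|g| .$$

*Proof.* Let $y_1<\dots<y_N$ be the distinct positive values of $\nu_k$. The function $\lambda\mapsto\sum_k\mu_k\nu_k/(\lambda-\nu_k)$ has a zero $\lambda_l$ in each interval $(y_l,y_{l+1})$. Then $U_k=e^{-t/\lambda_l}/(\lambda_l-\nu_k)$ solves the equation. So does $e^{-t/y_j}v$, whenever $v$ is supported in $\{k:\nu_k=y_j\}$ and $\bar v=0$. Since Cauchy matrices have full rank, the incoming values of these solutions span a hyperplane. Set
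$$p_j:=\frac{\prod_l(y_j-\lambda_l)}{\prod_{i\ne j}(y_j-y_i)},\qquad m_k:=\frac{p_j\,\mu_k}{\sum_{\nu_i=y_j}\mu_i}\quad\text{if }\nu_k=y_j.\tag{2.3}$$
Interlacing gives $p_j>0$. The identity $\sum_jp_j/(\lambda-y_j)=\prod_l(\lambda-\lambda_l)/\prod_j(\lambda-y_j)$ shows that $\sum_km_k=1$ and that the hyperplane is the kernel of $M_F$. ∎

### 2.3. Continuous finite elements

Let $(\mathcal T_h)$ be a shape-regular family of simplicial meshes with maximal diameter $h\le1$. Let $P_h$ be the space of continuous piecewise linear functions, with vertices $x_i$, shape functions $\varphi_i$, and Lagrange interpolation operator $I$. Nodal values are denoted by capital letters. Set $c_{ij}:=\int_D\varphi_i\nabla\varphi_j$.

A subscript $h$ on a product indicates mass lumping, that is, $uv$ is replaced by $I(uv)$. Lumping increases nonnegative quadratic forms, since $I(v^2)\ge v^2$ on $P_h$.

Define $Jz\in P_h$ by $Jz(x_i):=\int\sigma z\varphi_i/\int\sigma\varphi_i$. This local averaging operator satisfies
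$$(\sigma Jz,v)_h=(\sigma z,v)\quad\forall v\in P_h,\qquad\|z-Jz\|+h^{1/2}\|z-Jz\|_\partial+h\|\nabla Jz\|\lesssim h\|\nabla z\|.\tag{2.4}$$

## 3. Graph viscosity and positivity

### 3.1. A consistent viscosity without angle condition

We need a form $a_h(u,v)=\sum_{i<j}a_{ij}(U_j-U_i)(V_j-V_i)$, with $a_{ij}=a_{ji}\ge0$ and a bounded number of nonzero entries per row, such that:

- **(V1)** $a_{ij}\gtrsim|x_i-x_j|^{d-2}$ on every mesh edge, and $a_h(v,v)\lesssim\|\nabla v\|^2$ on $P_h$.
- **(V2)** If $\sigma$ is Lipschitz, $w\in H^2(D)$ and $v\in P_h$, then
$$|a_h(Iw,v)-a(w,v)|\lesssim h\|w\|_2\|\nabla v\|+h^{1/2}\|\nabla w\|_\partial\|\nabla v\|_{L^2(D_{Ch})}.$$
- **(V3)** If $w\in C_c^\infty(D)$, $v_h\in P_h$, and $v_h\rightharpoonup v$ in $H^1(D)$ as $h\to0$, then $a_h(Iw,v_h)\to a(w,v)$.

On uniformly acute meshes one can take $a_h=a$. For other meshes we average several Voronoi finite volume operators; see [6] for the latter.

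**Lemma 3.1 (Existence).** *A form satisfying (V1)–(V3) exists on every quasi-uniform shape-regular family of meshes.*

*Proof.* Divide the mesh edges into a bounded number of classes so that, within a class, the midpoints are at least $10h$ apart. For a given class, let $X$ consist of the endpoints of its edges and of all the vertices at distance at least $3h$ from all its midpoints. Every point of $D$ is within $5h$ of $X$.

Let $F_{ij}$ be the interface in $D$ between the Voronoi cells of $x_i,x_j\in X$. Set
$$a^X_{ij}:=\frac{|F_{ij}|}{3\sigma_{ij}|x_i-x_j|},\qquad\sigma_{ij}:=\tfrac12(\sigma_i+\sigma_j),\qquad\sigma_i:=\frac{\int\sigma\varphi_i}{\int\varphi_i},$$
and $a_{ij}^X:=0$ for all other pairs. Let $a_{ij}$ be the average of $a^X_{ij}$ over the classes. Interacting vertices are at most $10h$ apart, so the stencil is bounded. For such vertices, with $B_i:=B(x_i,Ch)$,
$$|V_j-V_i|\lesssim h^{1-d/2}\|\nabla v\|_{L^2(D\cap B_i)} .\tag{3.1}$$
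This gives the upper bound in (V1).

Let $[x_i,x_j]$ be an edge of the class and let $K$ be a cell containing it. The points of $K$ on the bisector of this edge are within $h$ of $x_i$ and $x_j$, and at least $2h$ away from the other points of $X$. Hence $F_{ij}$ contains this section of $K$, whose measure is $\gtrsim h^{d-1}$. This completes (V1).

For (V2), extend $w$ to $H^2(\mathbb R^d)$ and let $f_{ij}$ be the flux of $(3\sigma)^{-1}\nabla w$ through $F_{ij}$, from $x_i$ to $x_j$. Since $F_{ij}$ is orthogonal to $x_j-x_i$, the Bramble–Hilbert lemma gives
$$|a^X_{ij}(w(x_j)-w(x_i))-f_{ij}|\lesssim h^{d/2}\|w\|_{H^2(B_i)}.$$
Let $v^X$ equal $V_i$ on the Voronoi cell of $x_i$. By the divergence theorem,
$$\sum_{i<j}f_{ij}(V_j-V_i)-a(w,v)=((A-\sigma_a)w,v^X-v)+\langle(3\sigma)^{-1}\partial_nw,v^X-v\rangle .$$
Now (V2) follows from (3.1), which also gives $\|v^X-v\|\lesssim h\|\nabla v\|$ and $\|v^X-v\|_\partial\lesssim h^{1/2}\|\nabla v\|_{L^2(D_{Ch})}$.

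Finally, replacing $\sigma$ by a Lipschitz function $\sigma'$ with the same bounds changes $a_h(Iw,v)$ and $a(w,v)$ by $O(\|\sigma-\sigma'\|\,\|\nabla w\|_{L^\infty}\|\nabla v\|)$. Hence (V3) follows from (V2) by density. ∎

From now on the meshes are shape-regular and (V1)–(V3) hold. Quasi-uniformity is not used again before §5.5.

### 3.2. The basic scheme

By (V1), we can fix $\kappa\ge1$, independent of $h$, such that $\kappa ha_{ij}>|c_{ij}|$ on every mesh edge. Set
$$\delta:=\varepsilon+\kappa h .$$
Given a source $q$ and inflow data $\gamma$, we define $u=S_h(q,\gamma)\in P_h^L$ by
$$B_h(u,v)=\delta(q,v)+\langle b^-\gamma,v\rangle\qquad\forall v\in P_h^L,\tag{3.2}$$
where
$$B_h(u,v):=(\Omega\cdot\nabla u,v)+\langle b^-u,v\rangle_h+\varepsilon^{-1}(\sigma u^\perp,v^\perp)_h+\delta(\sigma_au,v)_h+\kappa h\,a_h(u,v).$$
In other words, $\kappa h$ times the diffusion equation has been added to the transport equation. We have $B_h(v,v)\ge B(v,v)+\kappa ha_h(v,v)$. Together with (2.2), this gives
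$$B_h(v,v)\gtrsim|||v|||^2:=|v|_\Gamma^2+\varepsilon^{-1}\|v^\perp\|^2+h\|\nabla v\|^2,\qquad h^{1/2}\|v\|_1+(h/\delta)^{1/4}\|v\|_\partial\lesssim|||v|||.\tag{3.3}$$

**Lemma 3.2 (Monotonicity).** *If $q\ge0$ and $\gamma\ge0$, then $S_h(q,\gamma)\ge0$. Moreover, $S_h(m\sigma_a,m)=m$ for every constant $m$.*

*Proof.* The left-hand side of row $(i,k)$ of (3.2) is
$$\sum_{j\ne i}(\Omega_k\cdot c_{ij}-\kappa ha_{ij})(U_{jk}-U_{ik})+\frac{U_{ik}-\bar U_i}{\varepsilon}\int_D\sigma\varphi_i+U_{ik}\Big(\delta\int_D\sigma_a\varphi_i+\int_{\partial D}b_k^-\varphi_i\Big).$$
The off-diagonal entries are nonpositive. They are negative along mesh edges and between ordinates at the same vertex. The row sums are nonnegative, and positive at inflow vertices. The matrix is thus an irreducibly diagonally dominant M-matrix. The second assertion is read off the same formula. ∎

We record two consistency identities. Let
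$$Q_h(u,v):=\langle b^-u,v\rangle_h-\langle b^-u,v\rangle+\delta\big[(\sigma_au,v)_h-(\sigma_au,v)\big].$$
On each cell $K$ we have $|I(uv)-uv|\lesssim h_K^2|\nabla u||\nabla v|$. Therefore
$$|Q_h(u,v)|\lesssim\big(h\|\nabla u\|_{L^2(D_h)}+\delta h^2\|\nabla u\|\big)\|\nabla v\|.$$

Let $z\in H^1(D)^L$ and $z_h\in P_h^L$ satisfy $z_h^\perp=Jz^\perp$, and set $\zeta:=z_h-z$. By (2.4) the scattering terms cancel, and for $v\in P_h^L$,
$$B_h(z_h,v)-B(z,v)=-(\zeta,\Omega\cdot\nabla v)+\langle b^+\zeta,v\rangle+\delta(\sigma_a\zeta,v)+Q_h(z_h,v)+\kappa h\big[a_h(z_h,v)+(\sigma_az,v)\big].\tag{3.4}$$
In particular,
$$|B_h(Jz,v)-B(z,v)|\lesssim h^{1/2}\|z\|_1|||v|||.\tag{3.5}$$

Next, let $u=S_h(q,\gamma)$ and $R(v):=\varepsilon(q,v)+\langle b^-\gamma,v\rangle-B(u,v)$. If $v\in H^1(D)^L$, $v_h\in P_h^L$ and $v_h^\perp=Jv^\perp$, then
$$\begin{aligned}R(v)={}&(\Omega\cdot\nabla u+\varepsilon(\sigma_au-q),v_h-v)+\langle b^-(u-\gamma),v_h-v\rangle\\&+Q_h(u,v_h)+\kappa h\big[a_h(u,v_h)+(\sigma_au-q,v_h)\big].\end{aligned}\tag{3.6}$$
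Taking $v_h=Jv$ gives
$$|R(v)|\lesssim\big(h\|u\|_1+h\|q\|+h^{1/2}|u-\gamma|_-\big)\|v\|_1.\tag{3.7}$$

## 4. An asymptotic preserving scheme

### 4.1. Description of the method

Define the isotropic boundary data
$$\beta:=\sum_F\omega_F\,M_F\alpha,\qquad\omega_F(x):=\frac{(\operatorname{dist}(x,F)^2+\delta^2)^{-1}}{\sum_{F'}(\operatorname{dist}(x,F')^2+\delta^2)^{-1}} .$$
Compute $\psi_h^\sharp:=S_h(q,\alpha)$ and $\psi_h^\flat:=S_h(q,\beta)$. The approximation $\psi_h\in P_h^L$ has the nodal values
$$\Psi_i:=\begin{cases}\Psi_i^\sharp&\text{if }\operatorname{dist}(x_i,\partial D)+h<\ell,\\\Psi_i^\flat&\text{otherwise,}\end{cases}\qquad\ell:=\frac{\varepsilon^2}{h}.\tag{4.1}$$
The method is linear and requires one sparse matrix with two right-hand sides. If $\alpha$ is isotropic, then $\beta=\alpha$ and one solve suffices.

*Remark (Choice of $\ell$).* Heuristically, the viscosity distorts the boundary layer of $\psi^\sharp_h$ and shifts its interior value by $O(h/\varepsilon)$. On $D_\ell$ this costs $(h/\varepsilon)\ell^{1/2}=h^{1/2}$ in $L^2$. The field $\psi^\flat_h$ has the correct interior value but misses the layer, which is negligible outside $D_\ell$.

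### 4.2. Positivity

**Theorem 4.1 (Minimum/maximum principle).** *Let $m\in\mathbb R$. If $\alpha\ge m$ and $q\ge m\sigma_a$, then $\psi_h\ge m$. The same holds with all three inequalities reversed.*

*Proof.* The function $\beta$ is a convex combination of the components of $\alpha$. Apply Lemma 3.2 to $\psi_h^\sharp-m$ and $\psi_h^\flat-m$. ∎

### 4.3. Diffusion limit and uniform convergence

**Theorem 4.2 (Uniform convergence).** *Assume (H).*

1. *On a fixed mesh, $\psi_h$ converges as $\varepsilon\to0$ to the isotropic field $\phi_h\in P_h$ that solves, with $\delta=\kappa h$ in the definition of $\beta$,*
$$a_h(\phi_h,v)+(\sigma_a\phi_h,v)_h+\tfrac1{\kappa h}\langle b^-\phi_h,v\rangle_h=(\bar q,v)+\tfrac1{\kappa h}\langle b^-\beta,v\rangle\qquad\forall v\in P_h.$$
2. *We have $\displaystyle\lim_{h\to0}\ \sup_{0<\varepsilon\le1}\|\psi-\psi_h\|=0$.*
3. *As $\varepsilon,h\to0$ at any relative speed, $\psi$ and $\psi_h$ converge in $L^2$ to the solution $\phi^0$ of $A\phi^0=\bar q$ with $\phi^0=M_F\alpha$ on each face $F$.*

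The boundary value in item 3 may be discontinuous. It is understood by approximation, as in Step 3 below.

*Proof.* For $\varepsilon\le h$ we have $\psi_h=\psi_h^\flat$. By (3.3), this field is bounded for fixed $h$, and $\psi_h^\perp\to0$. Passing to the limit in (3.2) with isotropic test functions gives item 1.

For the other items, it suffices to consider sequences $h\to0$, $\varepsilon\to\varepsilon_*$, and we may extract subsequences freely. The exact solution is included in the argument as the case $h=0$, with $\delta=\varepsilon$, $R=0$, and $I,J$ the identity. For $\tau\in H^1(D)^d$, the definition of $B$ gives
$$\tfrac13(\bar r,\nabla\cdot\tau)=\varepsilon^{-1}(\sigma r^\perp,\Omega\cdot\tau)+\langle b^+r,\Omega\cdot\tau\rangle-B(r,\Omega\cdot\tau)+O(\|r^\perp\|\,\|\tau\|_1).\tag{4.2}$$
Recall that the divergence has a bounded right inverse from $L^2(D)$ to $H^1(D)^d$.

*Step 1: $\varepsilon_*>0$.* For small $h$ we have $\psi_h=u:=S_h(q,\alpha)$. By (3.3), $|||u|||^2\lesssim1+\|u\|$. By (4.2) and (3.7), $\|u\|\lesssim1+|||u|||$. So both quantities are bounded, and $R\to0$ in the dual of $H^1$.

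It follows that $u$ and its outflow trace converge weakly to the solution $\psi_*$ of (2.1) for $\varepsilon_*$ and to its trace. Testing (3.2) with $u$ gives
$$\tfrac12|u|_+^2+\tfrac12|u-\alpha|_-^2+\varepsilon^{-1}(\sigma u^\perp,u^\perp)+\varepsilon(\sigma_au,u)\le\delta(q,u)+\tfrac12|\alpha|_-^2 ,$$
and $\psi_*$ satisfies the limiting relation with equality. Hence $u^\perp$ and the outflow trace converge strongly. Then (4.2) with $r=u-\psi_*$ shows that $u\to\psi_*$ in $L^2$. The same argument applies to $\psi$.

*Step 2: $\varepsilon_*=0$, regular data.* We prove two claims.

(a) If $\Phi$ is isotropic and Lipschitz on $\overline D$, then $S_h(q,\Phi)\to\phi$ in $L^2$, where $A\phi=\bar q$ and $\phi-\Phi\in H^1_0(D)$.

(b) If $g$ is Lipschitz, vanishes near $\Sigma$, satisfies $M_Fg=0$ on each face $F$, and $h\lesssim\varepsilon^2$, then $S_h(0,g)\to0$ in $L^2$.

Denote the solution by $u$ in both cases. In case (a), set $\Lambda:=0$. In case (b), set $\Phi:=0$ and $q:=0$. By a partition of unity, we may then assume that $g$ is supported in a small ball in which $\partial D$ is flat and $\sigma$ is Lipschitz. Extend $g$ in the normal direction with a cutoff, and set $\Lambda:=U^F(\sigma\operatorname{dist}(\cdot,F)/\varepsilon)g$. Lemma 2.1 gives $\Lambda=g$ on $\Gamma_-$ and
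$$|\Lambda|+\varepsilon|\nabla\Lambda|+|T\Lambda|\lesssim e^{-c\operatorname{dist}(\cdot,\partial D)/\varepsilon}.$$

We show that $r:=u-\Phi-\Lambda$ satisfies
$$|||r|||^2\lesssim\delta(1+\|r\|).\tag{4.3}$$
In case (a), $\xi:=u-J\Phi$ satisfies, by (3.5),
$$B_h(\xi,\xi)=\delta(q,\xi)-(\Omega\cdot\nabla\Phi,\xi^\perp)-\varepsilon(\sigma_a\Phi,\xi)+O(h^{1/2}|||\xi|||).$$
In case (b), $\xi:=u-J\Lambda$ is bounded pointwise by the maximum principle, and
$$B_h(\xi,\xi)=-(T\Lambda,\xi)+O\big((h/\varepsilon)^{1/2}|||\xi|||\big)\lesssim\varepsilon+\varepsilon^{1/2}|||\xi|||.$$
In both cases (4.3) follows from (3.3) and (2.4).

We have $B(r,v)=(\varepsilon q-T\Phi-T\Lambda,v)-R(v)$. So (4.2) and (3.7) give
$$(\bar r,\nabla\cdot\tau)=3\varepsilon^{-1}(\sigma r^\perp,\Omega\cdot\tau)+(\nabla\Phi,\tau)+O\big((|||r|||+\delta^{1/2})\|\tau\|_1\big).\tag{4.4}$$
Assume that $\theta:=\varepsilon/\delta$ converges to $\theta_*$.

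If $\theta_*>0$, then (4.3) and (4.4) show that $r$ and $r^\perp/\varepsilon$ are bounded in $L^2$. The right-hand side of (4.4) is then relatively compact in the dual of $H^1(D)^d$, so a subsequence of $r$ converges strongly in $L^2$. Its limit $r_*$ is isotropic and satisfies $|(r_*,\nabla\cdot\tau)|\lesssim\|\tau\|$ for all $\tau\in H^1(D)^d$. Hence $r_*\in H^1_0(D)$.

If $\theta_*<1$, then $h\gtrsim\delta$, and (4.3) bounds $r$ in $H^1$ with $|r|_\Gamma\to0$. The same conclusion follows.

Set $\phi:=\Phi+r_*$. By (4.3) and (4.4), $\delta^{-1}\overline{\Omega r}\rightharpoonup-\theta_*(3\sigma)^{-1}\nabla\phi$. For $w\in C_c^\infty(D)$, test (3.2) with $Iw/\delta$:
$$-(\delta^{-1}\overline{\Omega u},\nabla Iw)+(1-\theta)a_h(u,Iw)+(\sigma_au,Iw)_h=(q,Iw).$$
The layer $\Lambda$ is exponentially small near the support of $w$, so the first term tends to $\theta_*a(\phi,w)$. If $\theta_*<1$, we are in case (a), and the second term tends to $(1-\theta_*)a(\phi,w)$ by (V3). If $\theta_*=1$, it tends to zero, because $(h/\delta)\|\nabla u\|\lesssim(h/\delta)^{1/2}$. Thus $A\phi=\bar q$, which proves (a) and (b).

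*Step 3: $\varepsilon_*=0$, general data.* Let $\eta>0$. Since $\Sigma$ has zero $H^1$-capacity, there is a Lipschitz function $\chi$ with $0\le\chi\le1$, $\chi=1$ near $\Sigma$, and $\|\chi\|_1\le\eta$. Approximate $(1-\chi)\alpha$ uniformly within $\eta$ by a Lipschitz function $\alpha_\eta$ that vanishes near $\Sigma$. Set $\Phi:=M_F\alpha_\eta$ on each $F$, extend $\Phi$ to a Lipschitz function on $\overline D$, and set $g:=\alpha_\eta-\Phi$. For small $\delta$,
$$|\alpha-\Phi-g|+|\beta-\Phi|\lesssim\eta+\chi\quad\text{on }\partial D.$$
By monotonicity, and by (a) applied to the data $(0,\chi)$, these remainders contribute $O(\eta)$ in $L^2$ in the limit.

Let $\phi_\eta$ be the limit in (a) for the data $(q,\Phi)$. Then $\psi$ and $\psi_h^\flat$ are eventually within $C\eta$ of $\phi_\eta$. So is $\psi_h^\sharp$ if $h\lesssim\varepsilon^2$. Hence $\phi_\eta$ has a limit $\phi^0$ as $\eta\to0$, and these fields converge to $\phi^0$.

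If $\ell\to0$, then $\psi_h-\psi_h^\flat$ is bounded by Lemma 3.2 and supported in $D_\ell$, so it tends to zero. Otherwise $h\lesssim\varepsilon^2$ along a subsequence, and comparing nodal values gives $\|\psi_h-\psi_h^\flat\|\lesssim\|\psi_h^\sharp-\psi_h^\flat\|\to0$. ∎

## 5. Optimal error estimate

**Theorem 5.1 (Uniform rate).** *Assume that $D$ is convex, that $\sigma$, $\sigma_a$ and $\alpha$ are Lipschitz on $\overline D$, and that $q\in H^1(D)^L$. Then*
$$\sup_{0<\varepsilon\le1}\|\psi-\psi_h\|\le C\,h^{1/2}\big(\|q\|_1+\|\alpha\|_{W^{1,\infty}(D)}\big).\tag{5.1}$$
*The constant depends only on $D$, the quadrature, $\sigma_0$, the $W^{1,\infty}$-norms of the cross sections, the shape-regularity, $\kappa$, and the constants in (V1)–(V2).*

No regularity of $\psi$ is assumed, and no compatibility condition is imposed at the edges. These hypotheses are in force throughout this section. By linearity we may assume that $\|q\|_1+\|\alpha\|_{W^{1,\infty}}\le1$.

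### 5.1. Preliminary notation

Let $W:=H^2(D)\cap H^1_0(D)$. The operator $A:W\to L^2(D)$ is an isomorphism [9, Thm. 3.2.1.2]. For $w\in W$ we always write $p:=\sigma^{-1}\Omega\cdot\nabla w$. Since $\bar p=0$ and $-\overline{\Omega\cdot\nabla p}=(A-\sigma_a)w$, expanding $B$ gives
$$\varepsilon^{-1}B(u,w+\varepsilon p)=(u,Aw)+\langle b^+u,p\rangle+O(\|u^\perp\|\,\|w\|_2).\tag{5.2}$$

Let $d_F$ be the distance to the plane of $F$. It is affine on $D$ and comparable there to $\operatorname{dist}(\cdot,F)$. Let $\rho(x)$ be the second smallest of the numbers $\operatorname{dist}(x,F)$, and set
$$\vartheta:=\frac{\delta}{\rho+\delta},\qquad E:=\sum_Fe^{-cd_F/\varepsilon}.$$
The function $\operatorname{dist}(\cdot,F)^2$ has bounded second derivatives, because $F$ is convex. Multiplying the numerator and the denominator of $\omega_F$ by $\operatorname{dist}(\cdot,F_1)^2+\delta^2$, where $F_1$ is the face nearest to the point considered, we find
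$$|\nabla^j\omega_F|\lesssim(\rho+\delta)^{-j}\ \ (j=1,2),\qquad1-\omega_F+\sum_{F'\ne F}e^{-cd_{F'}/\varepsilon}\lesssim\vartheta^2\ \text{ on }F.\tag{5.3}$$
The set $\{\rho<t\}$ has volume $O(t^2)$ and meets $\partial D$ in a set of measure $O(t)$. Therefore
$$\|\vartheta\|+\|\vartheta\|_\partial\lesssim\delta^{1/2},\qquad\|\vartheta^2\|\lesssim\delta.\tag{5.4}$$

Hardy's inequality $\|v/\operatorname{dist}(\cdot,F)\|\lesssim\|v\|_1$ holds for $v\in H^1(D)$ vanishing on $F$ [5]. For $w\in W$, it applies to the derivatives of $w$ tangent to $F$. The tangent directions of two nonparallel faces span $\mathbb R^d$, and parallel faces are a positive distance apart. This gives the first bound below, and the second follows from the trace inequality applied to $\vartheta\nabla w$:
$$\|\nabla w/\rho\|\lesssim\|w\|_2,\qquad\|\vartheta\nabla w\|_\partial\lesssim\delta^{1/2}\|w\|_2.\tag{5.5}$$

Finally, integrating $\Omega_k\cdot\nabla(e^{-cd_F/\varepsilon}v_k^2)$ for an ordinate transverse to $F$ gives
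$$\|E^{1/2}v\|^2\lesssim\varepsilon|v|_\Gamma^2+\varepsilon^2\|E^{1/2}\Omega\cdot\nabla v\|^2+\|v^\perp\|^2.\tag{5.6}$$
In particular, $\|E^{1/2}\nabla w\|\lesssim\varepsilon^{1/2}\|w\|_2$ and $\|E^{1/2}w\|\lesssim\varepsilon^{3/2}\|w\|_2$ for $w\in W$.

### 5.2. Regularity and boundary layers

**Lemma 5.2 (Regularity).** *Let $\psi$ solve (2.1) with Lipschitz inflow data $\gamma$, and let $\phi\in H^2(D)$ satisfy $A\phi=\bar q$. Set $r:=\psi-\phi$ and $g:=\gamma-\phi$ on $\partial D$. Then $\psi\in H^1(D)^L$ and*
$$\|r\|_1+\varepsilon^{-1/2}\|r\|_\partial\lesssim Z:=\varepsilon^{-1/2}\|g\|_\partial+\varepsilon^{1/2}\big(\|\nabla_{\rm tan}g\|_\partial+\|\nabla\phi\|_\partial\big)+\varepsilon\big(\|\phi\|_2+\|q\|_1\big).$$

*Proof.* First fix $\varepsilon$. By convexity, the distance to the inflow boundary along $-\Omega_k$ is Lipschitz and piecewise affine. Integration along characteristics therefore maps $H^1$ sources and Lipschitz data into $H^1$. Let $\mathcal K$ be the source iteration operator. Differentiating its defining equation gives $\|\partial_j\mathcal Kv-\mathcal K\partial_jv\|\le C_\varepsilon(\|v\|+\|v\|_\partial)$. Since $\mathcal K$ is a contraction in weighted $L^2$, the trace and Young inequalities show that the source iteration converges geometrically in $H^1$. Hence $\psi\in H^1$.

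Set $r':=r+\varepsilon\sigma^{-1}\Omega\cdot\nabla\phi$. Then $Tr'=\varepsilon f$, where $\bar f=\bar q-A\phi=0$ and $\varepsilon\|f\|\lesssim Z$. Also $|r'|_-\lesssim\varepsilon^{1/2}Z$. The energy identity gives
$$|r'|_\Gamma\lesssim\varepsilon^{1/2}Z,\qquad\|r'^\perp\|\lesssim\varepsilon Z .$$
Applying (5.2) to $r'$ with $Aw=\bar r$ yields $\|r\|\lesssim Z$.

Let $G:=\|\nabla r^\perp\|$. Multiplying $Tr'=\varepsilon f$ by $\Omega$ and averaging expresses $\nabla\bar r$ in terms of $\nabla r'^\perp$, $r'^\perp/\varepsilon$ and $\varepsilon f$. Together with (2.2), this gives
$$\|r\|_1\lesssim Z+G,\qquad\|r\|_\partial^2\lesssim\varepsilon Z(Z+G).\tag{5.7}$$
Now differentiate the equation $Tr=-\Omega\cdot\nabla\phi+\varepsilon(q-\sigma_a\phi)$:
$$T\partial_jr=-\big[\Omega\cdot\nabla\partial_j\phi+\varepsilon^{-1}(\partial_j\sigma)r^\perp\big]+\varepsilon\big[\partial_j(q-\sigma_a\phi)-(\partial_j\sigma_a)r\big].$$
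The first term has zero angular mean and norm $O(Z/\varepsilon)$. The second has norm $O(Z)$.

On $\Gamma_-$, the tangential derivatives of $r$ are those of $g$, and the transverse derivative $\Omega\cdot\nabla r$ is given by the equation for $r$. So (5.7) implies $|\nabla r|_-^2\lesssim\varepsilon^{-1}Z(Z+G)$. The energy identity for $\partial_jr$ now gives $\varepsilon^{-1}G^2\lesssim\varepsilon^{-1}Z(Z+G)$. Hence $G\lesssim Z$, and (5.7) concludes the proof. ∎

Let $\psi^\flat$ be the solution of (2.1) with inflow data $\beta$.

**Lemma 5.3 (Boundary layer).** *There is a field $\Lambda$ with $|\Lambda|\lesssim E$ such that $\|\psi-\psi^\flat-\Lambda\|\lesssim\delta$.*

*Proof.* Set $\Lambda:=\sum_FU^F(\sigma d_F/\varepsilon)\alpha$ and $r:=\psi-\psi^\flat-\Lambda$. By Lemma 2.1 and (5.3),
$$|Tr|\lesssim E\ \text{ in }D,\qquad|r|\lesssim\vartheta^2\ \text{ on }\Gamma_- .$$
Let $N^2:=B(r,r)$. The equation gives $\varepsilon\|\Omega\cdot\nabla r\|\lesssim\varepsilon^{1/2}N+\varepsilon^{3/2}$. By (5.6), $\|E^{1/2}r\|$ obeys the same bound. Hence
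$$N^2\lesssim\varepsilon^{1/2}\|E^{1/2}r\|+\delta^{1/2}N\lesssim\delta^{1/2}N+\varepsilon^2,$$
and therefore
$$|r|_\Gamma\lesssim\delta^{1/2},\qquad\|r^\perp\|+\|E^{1/2}r\|+\varepsilon\|\sigma_ar\|\lesssim\delta.\tag{5.8}$$

To estimate $\bar r$, we add a boundary layer to the test function in (5.2). Lemma 2.1 for the reversed ordinates provides constants $c_F$ and exponentially decaying functions $V^F$ such that
$$-\nu(V^F)'+(V^F)^\perp=0,\qquad V^F_k(0)=\nu_k-c_F\quad(\nu_k<0).$$
For $w\in W$, set $w_F:=\sigma^{-1}n_F\cdot\nabla w$ and
$$y:=\sum_Fw_FV^F(\sigma d_F/\varepsilon)+y_0,\qquad y_0:=\sum_Fc_F\,\omega_Fw_F .$$
By (5.3) and (5.5), $\|y_0\|_1\lesssim\|w\|_2$. On $F$ we have $p=-\nu w_F$, so $|p+y|\lesssim\vartheta^2|\nabla w|$ on $\Gamma_+$. Moreover,
$$-\Omega\cdot\nabla y+\varepsilon^{-1}\sigma y^\perp=-\Omega\cdot\nabla y_0+O\big(E(|\nabla w|+|\nabla^2w|)\big),$$
and $\Omega\cdot\nabla y_0$ has zero angular mean. With $z:=w+\varepsilon p+\varepsilon y$, the relations (5.2), (5.5) and (5.8) give
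$$\varepsilon^{-1}B(r,z)=(r,Aw)+O(\delta\|w\|_2).$$
On the other hand, $B(r,z)=(Tr,z)+\langle b^-r,z\rangle$. So (5.4)–(5.6) give
$$\varepsilon^{-1}|B(r,z)|\lesssim\varepsilon^{-1}(E,|w|)+(E,|\nabla w|)+\langle\vartheta^2,|\nabla w|\rangle\lesssim\delta\|w\|_2 .$$
Choose $Aw=\bar r$. ∎

### 5.3. Error analysis of the basic scheme

We consider two cases.

- **Case $\sharp$:** $\varepsilon\ge h$, $\gamma:=\alpha$, and $Y:=\delta^{-1/2}$.
- **Case $\flat$:** $\|\nabla^2\alpha\|_{L^\infty}\lesssim\delta^{-1}$, $\gamma:=\beta$, and $Y:=1$.

In this subsection, $\psi$ is the exact solution with inflow data $\gamma$. We set $u:=S_h(q,\gamma)$ and $e:=\psi-u$.

In both cases we can write $\psi=\phi+r$, with $\phi$ isotropic, $A\phi=\bar q$, and
$$\|r\|_1+\delta^{-1/2}\|r\|_\partial+\delta^{1/2}\|\nabla\phi\|_\partial+\delta\|\phi\|_2\lesssim Y,\qquad\|\psi\|_1\lesssim\delta^{-1/2}.\tag{5.9}$$
In case $\sharp$, take $\phi\in W$ in Lemma 5.2 and note that $\delta\lesssim\varepsilon$.

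In case $\flat$, take $\phi$ with $\phi=\beta$ on $\partial D$. By (5.3) and (5.4), $\|\beta\|_1+\|\nabla\beta\|_\partial\lesssim\delta^{-1/2}$ and $\|\beta\|_2\lesssim\delta^{-1}$. Hence $\|\phi\|_1\lesssim\delta^{-1/2}$ and $\|\phi\|_2\lesssim\delta^{-1}$. Let $m:=x-x_0$ with $x_0\in D$, so that $m\cdot n\ge c>0$. Rellich's identity
$$\int_{\partial D}\big[(m\cdot n)|\nabla\phi|^2-2(m\cdot\nabla\phi)\partial_n\phi\big]=\int_D\big[(d-2)|\nabla\phi|^2-2(m\cdot\nabla\phi)\Delta\phi\big]$$
gives $\|\nabla\phi\|_\partial\lesssim\|\nabla_{\rm tan}\beta\|_\partial+\|\phi\|_1+\|q\|\lesssim\delta^{-1/2}$. Lemma 5.2 then applies with $g=0$ and $Z\lesssim1$.

From (5.9) and the equation we also obtain
$$\|\nabla\psi\|_{L^2(D_{Ch})}\lesssim Y,\qquad\|\psi^\perp\|\lesssim\delta^{1/2},\qquad\|\psi^\perp\|_\partial\lesssim\delta^{1/2}Y.\tag{5.10}$$
The first bound uses $\|v\|_{L^2(D_t)}\lesssim t^{1/2}\|v\|_\partial+t\|\nabla v\|$ with $v=\nabla\phi$.

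**Lemma 5.4 (Energy estimate).** *In both cases,*
$$|e|_\Gamma\lesssim h^{1/2}Y,\qquad\|e\|_\partial\lesssim\delta^{1/2}Y,\qquad\|e\|_1\lesssim Y,\qquad\|e^\perp\|\lesssim h^{1/2}.$$

*Proof.* Let $z_h:=I\phi+Jr$ and $\zeta:=z_h-\psi$. Then $\|\zeta\|+h^{1/2}\|\zeta\|_\partial+h\|\nabla\zeta\|\lesssim hY$. We have
$$B_h(z_h-u,v)=B_h(z_h,v)-B(\psi,v)-\kappa h(q,v),$$
and we apply (3.4). Its first four terms are $O(h^{1/2}Y|||v|||)$, by (3.3) and (5.10). For the remaining terms, (V2) and $A\phi=\bar q$ give
$$a_h(z_h,v)+(\sigma_a\psi-q,v)=\langle(3\sigma)^{-1}\partial_n\phi,v\rangle+O(Y\|v\|_1)=O(h^{-1/2}Y|||v|||).$$
Thus $|||z_h-u|||\lesssim h^{1/2}Y$. The assertions follow from (3.3), the bounds on $\zeta$, and $\delta^{1/2}Y\lesssim1$. ∎

In particular, $\|u\|_1\lesssim\delta^{-1/2}$ and $\|\nabla u\|_{L^2(D_{Ch})}\lesssim Y$. Since $R(v)=B(e,v)$ and $|u-\gamma|_-=|e|_-$, (3.7) becomes
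$$|B(e,v)|\lesssim h\delta^{-1/2}\|v\|_1\qquad\forall v\in H^1(D)^L.\tag{5.11}$$

**Lemma 5.5 (Duality estimate).** *In case $\flat$, $\|e\|\lesssim h^{1/2}$. In case $\sharp$,*
$$\|e\|_{L^2(D_t)}\lesssim h^{1/2}+(h/\varepsilon)\,t^{1/2}\qquad\forall t>0.$$

*Proof.* Let $w\in W$. Use (3.6) with $v=w$ and $v_h=Iw$. The boundary terms vanish, and (V2) gives
$$B(e,w)=\kappa h\big[a(u,w)+(\sigma_au-q,w)\big]+O(h\delta^{1/2}\mathcal N),\qquad\mathcal N:=\|w\|_2+Y\|\nabla w\|_\partial .$$
We evaluate the bracket by writing $u=\psi-e$. Applying (5.2) to $\psi$ and using (5.10), we get
$$(\psi,Aw)-(q,w)+\langle(\Omega\cdot n)\psi,p\rangle=O(\delta^{1/2}\|w\|_2).$$
Since $\langle(\Omega\cdot n)\bar\psi,p\rangle=\langle\bar\psi,(3\sigma)^{-1}\partial_nw\rangle$, Green's formula and (5.10) imply
$$a(\psi,w)+(\sigma_a\psi-q,w)=O(\delta^{1/2}\mathcal N).$$
Green's formula and Lemma 5.4 also give $a(e,w)+(\sigma_ae,w)=(e,Aw)+O(\delta^{1/2}\mathcal N)$. Hence
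$$B(e,w)=-\kappa h(e,Aw)+O(h\delta^{1/2}\mathcal N).$$
By (5.11), $\varepsilon B(e,p)=O(h\delta^{1/2}\|w\|_2)$. Insert these two relations into (5.2) for $e$. The coefficients of $(e,Aw)$ add up to $\varepsilon+\kappa h=\delta$. Dividing by $\delta$,
$$|(e,Aw)|\lesssim|\langle b^+e,p\rangle|+h^{1/2}\|w\|_2+h\delta^{-1/2}Y\|\nabla w\|_\partial.\tag{5.12}$$
In case $\flat$, the right-hand side is $O(h^{1/2}\|w\|_2)$ by Lemma 5.4. Choosing $Aw=\bar e$ proves the first assertion.

In case $\sharp$, the boundary term requires a second duality argument. Extend $p$ to $H^1(\mathbb R^d)$ and mollify it at scale $\varepsilon$. By the trace inequality, the result $p_\varepsilon$ satisfies
$$\|p-p_\varepsilon\|_\partial+\varepsilon\|\nabla p_\varepsilon\|_\partial\lesssim\varepsilon^{1/2}\|w\|_2 .$$
Let $y$ solve the transport problem with reversed ordinates, no source, and $y=p_\varepsilon$ on $\Gamma_+$. Then $B(e,y)=\langle b^+e,p_\varepsilon\rangle$. Lemma 5.2 with $\phi=0$ gives $\|y\|_1\lesssim\varepsilon^{-1/2}\|\nabla w\|_\partial+\|w\|_2$. By (5.11) and Lemma 5.4,
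$$|\langle b^+e,p\rangle|\le|B(e,y)|+|e|_+\|p-p_\varepsilon\|_\partial\lesssim(h/\varepsilon)\|\nabla w\|_\partial+h^{1/2}\|w\|_2 .$$
The same bound therefore holds for the whole right-hand side of (5.12).

Choose $Aw=f:=\bar e\,\mathbf 1_{D_t}$. Since $\|w\|_{L^2(D_t)}\lesssim t\|\nabla w\|$, testing with $w$ gives $\|w\|_1\lesssim t\|f\|$. The trace inequality then gives $\|\nabla w\|_\partial\lesssim t^{1/2}\|f\|$. Thus $\|f\|\lesssim h^{1/2}+(h/\varepsilon)t^{1/2}$. The part $e^\perp$ is bounded in Lemma 5.4. ∎

### 5.4. Proof of Theorem 5.1

We return to the notation $\psi$ for the solution with data $\alpha$. Mollifying $\alpha$ at scale $h^{1/2}$ changes $\psi$ and $\psi_h$ by $O(h^{1/2})$, by the maximum principles. We may therefore assume that $\|\nabla^2\alpha\|_{L^\infty}\lesssim h^{-1/2}$.

If $\ell>1+\operatorname{diam}D$, then $\psi_h=\psi_h^\sharp$ and $\varepsilon\ge h^{1/2}$. The estimate follows from Lemma 5.5 with $t=\operatorname{diam}D$.

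Otherwise $\delta\lesssim h^{1/2}$, so case $\flat$ applies. Lemmas 5.3 and 5.5 give
$$\|\psi-\psi_h^\flat-\Lambda\|\lesssim h^{1/2}.$$
If $\varepsilon\le h$, then $\psi_h=\psi_h^\flat$ and $\|\Lambda\|\lesssim\varepsilon^{1/2}\le h^{1/2}$, which proves (5.1).

Let finally $\varepsilon>h$. Outside $D_\ell$ we have $\psi_h=\psi_h^\flat$, and
$$\|\Lambda\|_{L^2(D\setminus D_\ell)}\lesssim\varepsilon^{1/2}e^{-c\varepsilon/(2h)}\lesssim h^{1/2}.$$
In $D_\ell$, Lemma 5.5 gives
$$\|\psi-\psi_h^\sharp\|_{L^2(D_\ell)}\lesssim h^{1/2}+(h/\varepsilon)\ell^{1/2}=2h^{1/2}.$$
Within $D_\ell$, the fields $\psi_h$ and $\psi_h^\sharp$ differ only on $D_\ell\setminus D_{\ell-2h}$, a set of measure $O(h)$. Their difference is bounded there, by Lemma 3.2 applied to $S_h(0,\alpha-\beta)$. This proves (5.1). ∎

### 5.5. Optimality

**Proposition 5.6 (Lower bound).** *Let $D$ be convex, let the meshes be quasi-uniform, and assume that two ordinates $k\ne l$ are incoming on some face $F$. Take $\sigma=1$, $\sigma_a=0$, $q=0$, $\alpha_k=1$, and all other components of $\alpha$ equal to zero. For each degree $s\ge0$ there is $c>0$ such that, for all $h$,*
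$$\sup_{0<\varepsilon\le1}\ \inf_v\|\psi-v\|\ge c\,h^{1/2},$$
*where $v$ ranges over all piecewise polynomial fields of degree at most $s$, continuous or not.*

*Proof.* Set $z:=\psi_k-\psi_l$, so that $z=1$ on $F$. Lemma 5.2 with $\phi=0$ gives $\|\nabla\psi\|\lesssim\varepsilon^{-1/2}$. The equation then gives $\|z\|\lesssim\|\psi^\perp\|\lesssim\varepsilon^{1/2}$. The trace inequality on $D_t$ reads
$$1\lesssim t^{-1}\|z\|^2_{L^2(D_t)}+t\|\nabla z\|^2 .$$
With $t=c_1\varepsilon$ and $c_1$ small, it yields $\|z\|_{L^2(D_t)}\ge c_2\varepsilon^{1/2}$.

Let $z_h$ be the $L^2$-projection of $z$ onto piecewise polynomials of degree at most $s$. Each cell meets $D_t$ in a set of measure $O(th^{d-1})$. An inverse inequality therefore gives
$$\|z_h\|_{L^2(D_t)}\le C_s(t/h)^{1/2}\|z\|\le C'_s(\varepsilon/h)^{1/2}\varepsilon^{1/2}.$$
For $\varepsilon=c_3h$ with $c_3$ small, we obtain $\|z-z_h\|\ge\frac12c_2\varepsilon^{1/2}\gtrsim h^{1/2}$. ∎

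## 6. Conclusions

The method (4.1) is linear and positive, needs no angle condition, and converges uniformly in the mean free path, with the exact boundary condition in the diffusion limit. Under the hypotheses of Theorem 5.1, its uniform $L^2$-rate is the best possible for piecewise polynomials on quasi-uniform meshes. By this measure of accuracy, neither higher degree nor nonlinear limiting can improve the order.

Several questions remain. For nonconvex domains or discontinuous cross sections, we have proved uniform convergence but no rate. Voids are excluded, the analysis is limited to continuous linear elements, and the constants depend on the angular quadrature. The construction in Lemma 3.1 has not been optimized for stencil size or for the value of $\kappa$, and we report no numerical experiments.
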